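\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Contradictory predictions and fair bets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $X_1,X_2,\ldots,X_n$ are conditional probabilities of one event with respect to $n$ arbitrary $\sigma$-fields. Cichomski and Os\k{e}kowski established the sharp estimate
$$\PP\Big(\max_{1\le i<j\le n}|X_i-X_j|\ge\delta\Big)\le \frac{n(1-\delta)}{2-\delta}\wedge 1,\qquad \delta\in\big(\tfrac12,1\big],$$
extending the inequality of Burdzy and Pal for $n=2$. We prove this estimate in a few lines, by applying Markov's inequality to the total outcome of $n$ explicit fair bets. The argument needs no discretization, symmetrization or dynamic programming. For $n=2$ it provides the simple proof asked for by Burdzy and Pitman.
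\end{abstract}

\section{Introduction}

Consider a probability space $(\Omega,\mathcal F,\PP)$, an event $A\in\mathcal F$ and $\sigma$-fields $\mathcal G_1,\mathcal G_2,\ldots,\mathcal G_n\subseteq\mathcal F$, and put
\begin{equation}\label{coh}
X_j=\PP(A|\mathcal G_j),\qquad j=1,\,2,\,\ldots,\,n.
\end{equation}
In the terminology of \cite{DDM}, a vector $(X_1,X_2,\ldots,X_n)$ of this form is called coherent. We denote by $\mathcal C$ the class of all such vectors, with the probability space allowed to vary. One may think of $X_j$ as the forecast of an expert who shares the prior $\PP$ with the other experts, but has private information $\mathcal G_j$. Coherent vectors appear in the aggregation of forecasts \cite{DDM}, in Bayesian persuasion \cite{ABS,ABST}, and in extremal problems which ask how far apart the forecasts can be \cite{BPal,BPit,CO21,CO}.

This note deals with a problem of the last kind. For two experts, the largest possible chance of a serious disagreement was found by K.~Burdzy and S.~Pal \cite{BPal}.

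\begin{thm}\label{two}
If $\frac12<\delta\le1$, then
$$\sup_{(X,Y)\in\mathcal C}\PP(|X-Y|\ge\delta)=\frac{2(1-\delta)}{2-\delta}.$$
\end{thm}

The weaker bound $2(1-\delta)$ has a short proof due to J.~Pitman, reproduced in \cite{BPal,BPit}. The sharp constant, in contrast, is reached in \cite{BPal} through a long chain of transformations of a finite model, and the first open problem in \cite[Section 5]{BPit} asks for a simple proof. S.~Cichomski and A.~Os\k{e}kowski \cite{CO} found a different approach, which covers any number of experts. Their result reads as follows, with $a\wedge b=\min\{a,b\}$.

\begin{thm}\label{main}
If $\frac12<\delta\le1$ and $n\ge2$, then
\begin{equation}\label{eq:main}
\sup_{(X_1,X_2,\ldots,X_n)\in\mathcal C}\PP\Big(\max_{1\le i<j\le n}|X_i-X_j|\ge\delta\Big)=\frac{n(1-\delta)}{2-\delta}\wedge1.
\end{equation}
\end{thm}

The difficulty lies in the upper bound. In \cite{CO}, the coherent vector is discretized, symmetrized and encoded by a pair of step functions. After a rearrangement, this pair generates a forest of intervals, whose total length is estimated with a Bellman function. We are not aware of an earlier simplification of this proof.

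Our purpose is to replace all these steps by one observation. Give each expert the capital $1-\delta$, and offer two tickets: one pays $1$ if $A$ occurs, the other pays $1$ if it does not. The $j$-th expert is quoted the fair prices $X_j$ and $1-X_j$, and buys one ticket if either is affordable. Nobody goes into debt, and the expected final wealth of the group is $n(1-\delta)$. But if $X_i-X_j\ge\delta$, then experts $i$ and $j$ buy opposite tickets. They pay at most $1-\delta$ in total and one of them wins, so together they end up with at least $2-\delta$. The upper bound in \eqref{eq:main} is now Markov's inequality.

Testing coherence against fair bets is an established idea. I.~Arieli, Y.~Babichenko, F.~Sandomirskiy and O.~Tamuz \cite{ABST} characterize coherent distributions by means of trading schemes, extending the criterion of \cite{DDM} for two experts, and our bets form such a scheme. They can also be viewed as a dual solution in the spirit of \cite{ABS,Kra}, where duality is used to bound quantities such as $\EE|X_1-X_2|^\alpha$. The events $\{X_j\le1-\delta\}$ and $\{X_j\ge\delta\}$, on which the bets are placed, already occur in Pitman's argument. Our contribution is the observation that unit bets on these events give the sharp constant, for every $n$. The example showing sharpness is not new: it is the cyclic construction from \cite{CO}, which we describe in terms of noisy reports.

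In Section 2 we state the three properties of the final wealths that we need, and deduce Theorem \ref{main} from them. These properties are checked in Section 3. None of the results quoted above is used in the proofs.

\section{Basic reduction and sharpness}

Fix $n\ge2$ and $\delta\in(\frac12,1]$. We always take versions of conditional probabilities with values in $[0,1]$. The upper bound comes from the following fact, proved in the next section.

\begin{lemma}\label{wealth}
For every $(X_1,X_2,\ldots,X_n)\in\mathcal C$ there are random variables $W_1,W_2,\ldots,W_n$ such that, for all $i$ and $j$,

\smallskip
{\rm (i)} $W_j\ge0$,

\smallskip
{\rm (ii)} $\EE W_j=1-\delta$,

\smallskip
{\rm (iii)} $W_i+W_j\ge2-\delta$ on the event $\{X_i-X_j\ge\delta\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By (i) and (iii), the sum $W_1+\cdots+W_n$ is nonnegative, and it is at least $2-\delta$ whenever two of the forecasts differ by $\delta$ or more. Markov's inequality and (ii) give
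$$\PP\Big(\max_{1\le i<j\le n}|X_i-X_j|\ge\delta\Big)\le\frac{\EE(W_1+\cdots+W_n)}{2-\delta}=\frac{n(1-\delta)}{2-\delta}.$$
The bound by $1$ is trivial.

To show that the right-hand side of \eqref{eq:main} is attained, we follow \cite{CO}. Put
$$q=\frac{1-\delta}{2-\delta}\wedge\frac1n,\qquad \varepsilon=\frac{q}{1-q},$$
and note that $\varepsilon\le1-\delta$. Take an event $A$ of probability $\frac12$ and an independent random index $J$, which equals each of $1,2,\ldots,n$ with probability $q$ and equals $0$ otherwise. We read the index $n+1$ as $1$. The $j$-th expert is told whether $J=j$, and receives a report $R_j$ about $A$ which is false exactly when $J=j+1$:
$$R_j=\begin{cases}1-\ind_A&\text{if }J=j+1,\\ \ind_A&\text{otherwise,}\end{cases}
\qquad\quad \mathcal G_j=\sigma\big(R_j,\ind_{\{J=j\}}\big).$$
Define $X_j$ by \eqref{coh}. Given $J$, the report $R_j$ is uniform on $\{0,1\}$, so it is independent of $J$. Since $R_j$ is a $\mathcal G_j$-measurable indicator, we get
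$$|X_j-R_j|=\PP(R_j\ne\ind_A\,|\,\mathcal G_j)=\PP(J=j+1\,|\,\mathcal G_j)=\varepsilon\ind_{\{J\ne j\}}$$
almost surely. Thus on $\{J=j+1\}$ we have $X_{j+1}=R_{j+1}=\ind_A$, while $X_j$ is at distance $\varepsilon$ from $R_j=1-\ind_A$. Hence $|X_{j+1}-X_j|\ge1-\varepsilon\ge\delta$ on this event, and
$$\PP\Big(\max_{1\le i<j\le n}|X_i-X_j|\ge\delta\Big)\ge\PP(J\ne0)=nq=\frac{n(1-\delta)}{2-\delta}\wedge1.$$
This matches the upper bound.
\end{proof}

\section{Proof of Lemma \ref{wealth}}

Let $A$ and $\mathcal G_j$ be as in \eqref{coh}. The final wealth of the $j$-th expert in the game from the introduction is
\begin{equation}\label{W}
W_j=1-\delta+\begin{cases}
X_j-\ind_A&\text{if }X_j\ge\delta,\\
\ind_A-X_j&\text{if }X_j\le1-\delta,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The first two cases exclude each other because $\delta>\frac12$.

\begin{proof}[Proof of Lemma \ref{wealth}]
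(i) In the three cases of \eqref{W} we have, respectively, $W_j\ge X_j-\delta\ge0$, $W_j\ge1-\delta-X_j\ge0$ and $W_j=1-\delta\ge0$.

\smallskip
(ii) The events $\{X_j\ge\delta\}$ and $\{X_j\le1-\delta\}$ belong to $\mathcal G_j$. By the definition of conditional probability, the integral of $X_j-\ind_A$ over each of them is zero.

\smallskip
(iii) If $X_i-X_j\ge\delta$, then $X_i\ge\delta$ and $X_j\le1-\delta$. Therefore
\[
W_i+W_j=2(1-\delta)+(X_i-\ind_A)+(\ind_A-X_j)\ge2(1-\delta)+\delta=2-\delta.\qedhere
\]
\end{proof}

We close with an explanation, not needed for the proof, of how \eqref{W} can be guessed from \cite{CO}. Look for $W_j$ as a function of $X_j$ and $\ind_A$, and consider the extremal example with $0<nq<1$. Markov's inequality can be an equality there only if all the $W_j$ vanish on $\{J=0\}$. So on $A$, the forecast $\delta$ should leave an expert with nothing. On the other hand, (ii) applied to a sure event shows that the forecast $1$ must leave the capital $1-\delta$ unchanged. The Bellman function $(1-x)/\delta$ found in \cite{CO} is affine on $[\delta,1]$, which suggests interpolating linearly between these two values. This gives $W_j=X_j-\delta$ on $A\cap\{X_j\ge\delta\}$. Fairness of the bet and the symmetry between $A$ and $A^c$ then lead to \eqref{W}.

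\end{document}
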